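\documentclass[12pt,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\oX}{\overline{X}}

\begin{document}

\title[Minimal actions and the Tits alternative]{Minimal actions and the Tits alternative for visibility spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Tits alternative of Ji and Wu for finitely generated groups acting properly discontinuously on visibility CAT(0) spaces with bounded packing. The main step is that, on any CAT(0) space with bounded packing, an action whose orbits grow sublinearly has almost fixed points. To prove this we shrink the metric until the action becomes minimal, and we show by convexity that nontrivial minimal actions have linear orbit growth. Amenability, transverse spaces and the classification of isometries are not needed. Beyond textbook facts we quote only the generalized Margulis lemma, in the same final step as Ji and Wu.
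\end{abstract}

\maketitle

\section{Introduction}\label{intro}

By a theorem of Tits \cite{Tits}, a finitely generated linear group without nonabelian free subgroups is almost solvable. For discrete groups in negative curvature one can often do better and show that the group is \emph{almost nilpotent}, meaning that some subgroup of finite index is nilpotent. Quantitative alternatives of this kind were found by Besson, Courtois and Gallot \cite{BCG} in pinched negative curvature, and by Breuillard and Fujiwara \cite{BF} for hyperbolic spaces of bounded geometry.

Ji and Wu \cite{JW} recently treated spaces which need not be hyperbolic. A CAT(0) space $X$, always assumed complete, is a \emph{visibility space} if any two distinct points of its boundary $X(\infty)$ are the ends of a geodesic line. It has the \emph{bounded packing property} if, whenever $r>\delta>0$, some fixed number $P(r,\delta)$ of balls of radius $\delta$ suffices to cover each ball of radius $r$. We write $\cL(\Gamma)\subset X(\infty)$ for the limit set of a group $\Gamma$ acting on $X$. The purpose of this paper is to give a simpler proof of their theorem.

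\begin{theorem}[{\cite[Theorem 1.2]{JW}}]\label{main}
Let $X$ be a visibility CAT(0) space with the bounded packing property, and suppose that a finitely generated group $\Gamma$ acts on $X$ isometrically and properly discontinuously. Then $\Gamma$ has exactly one of the following properties:
\begin{enumerate}
\item it contains a free subgroup of rank $2$;
\item it is almost nilpotent.
\end{enumerate}
Moreover, $(2)$ holds if and only if $|\cL(\Gamma)|\le 2$.
\end{theorem}

The difficult case is $|\cL(\Gamma)|=1$. Fix a finite symmetric generating set $S$ containing the identity, and put
\[
D_n(x)=\max_{g\in S^n}d(x,gx).
\]
We keep the outline of \cite{JW}: show that $D_n(x)$ is sublinear in $n$, deduce that $\inf_x D_1(x)=0$, and finish with the generalized Margulis lemma of Breuillard, Green and Tao \cite{BGT}. That lemma applies only once a point of small displacement is known, and the problem is to find such a point.

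In \cite{JW}, sublinearity comes from \cite{JWends} and from Wu's theorem on parabolic translation lengths \cite{Wu}. It is used to show that $\Gamma$ has subexponential growth and so is amenable. The theorem of Adams and Ballmann \cite{AB} is then applied in a tower of transverse spaces. The tower is finite by work of Caprace and Monod \cite{CM13}, and invariant flats are handled by a fixed point result from \cite{BF}.

We use none of these ingredients. Sublinearity takes a few lines (Lemma \ref{sublinear}), and the second step is the following statement, which needs neither visibility nor discreteness.

\begin{theorem}\label{growth}
Let a finitely generated group act by isometries on a CAT(0) space $X$ with the bounded packing property. If $D_n(o)/n\to0$ for some $o\in X$, then $\inf_{x\in X}D_1(x)=0$.
\end{theorem}

Here is the idea of the proof. Suppose that $D_1\ge\delta>0$ on $X$. We would like the action to be \emph{minimal}, that is, to have no nonempty closed convex invariant subset other than the whole space. We cannot simply pass to a minimal subset, because a chain of invariant convex sets, such as horoballs, may have empty intersection. A chain of \emph{pseudometrics}, on the other hand, always has an infimum. So we apply Zorn's lemma to pseudometrics on $X$, and obtain in one step a minimal action which still has $D_1\ge\delta$ and whose orbits grow no faster than before. In the new space, let $y$ be an average of a finite net in a ball. Seen from any point $p$, some point of the net is farther away than $y$ by a definite amount. By minimality the same is true of some point of $S^ky$, for a fixed $k$. This forces linear growth.

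\begin{remark}\label{credit}
\begin{enumerate}
\item[(a)] Theorem \ref{growth} was proved in \cite{BF} for Euclidean spaces and for symmetric spaces of noncompact type. It fails for Hilbert space \cite{CTV}. For properly discontinuous actions it is essentially contained in the argument of \cite{JW} described above.
\item[(b)] The closest other result is due to Hou, Izeki, Ji, Karlsson and Wu \cite[Section 2]{HIJKW}. They deduce almost fixed points from zero drift of a random walk, for groups all of whose Euclidean actions have a fixed point. They too change the space while keeping a lower bound on $D_1$ and an upper bound on orbit growth. They do so by iterating ultralimits, and then apply Izeki's theorem \cite{Iz}, which rests on harmonic maps. The use of Zorn's lemma to find minimal invariant convex \emph{subsets}, when there is no fixed point at infinity, is standard; see \cite{CM09}.
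\item[(c)] For $|\cL(\Gamma)|\ge2$ we claim no new idea. We use the duality of Eberlein and O'Neill \cite{EO} and arguments familiar from convergence groups \cite{Tukia}. As noted in \cite{JW}, the free subgroup can also be obtained from Karlsson's work \cite{Kar}. We give a full proof, arranged so that torsion, parabolic and axial elements need no separate treatment.
\end{enumerate}
\end{remark}

The application to torsion groups follows as in \cite{JW}.

\begin{corollary}[{\cite[Theorem 1.5]{JW}}]\label{torsion}
If the group $\Gamma$ in Theorem \ref{main} is a torsion group, then it is finite and fixes a point of $X$.
\end{corollary}

\subsection*{Plan of the paper}
Section \ref{prelim} collects the textbook facts that we need. Theorem \ref{growth} is proved in Section \ref{minimal}. Section \ref{free} deals with groups that have at least two limit points. Section \ref{nilp} deals with a single limit point and completes the proofs of Theorem \ref{main} and Corollary \ref{torsion}.

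\section{Preliminaries}\label{prelim}

Our reference is \cite{BH}. All actions are by isometries, and $o\in X$ is a base point. The notation $S$, $D_n$ of the introduction is used for every action of a finitely generated group.

\subsection*{CAT(0) spaces}
In a CAT(0) space the function $t\mapsto d(c(t),c'(t))$ is convex for any two geodesics $c,c'$, possibly constant. In particular balls are convex, and so are closures of convex sets. The nearest point projection to a nonempty closed convex set $C$ is $1$-Lipschitz and commutes with the isometries preserving $C$ \cite[II.2.2, II.2.4]{BH}.

A pseudometric $e$ satisfies the \emph{four-point condition} if for any $x_1,x_2,y_1,y_2$ there are $\bar x_1,\bar x_2,\bar y_1,\bar y_2\in\R^2$ with
\[
|\bar x_i-\bar y_j|=e(x_i,y_j),\qquad |\bar x_1-\bar x_2|\ge e(x_1,x_2),\qquad |\bar y_1-\bar y_2|\ge e(y_1,y_2).
\]
This is a closed condition on the six distances, as one sees by taking $\bar x_1=0$ and using compactness. We say that $e$ has \emph{approximate midpoints} if for all $x,x'$ and $\varepsilon>0$ there is a point $m$ with
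\[
\max\{e(x,m),e(m,x')\}<\tfrac12e(x,x')+\varepsilon.
\]

\begin{lemma}[{\cite[Proposition II.1.11]{BH}}]\label{fourpoint}
A complete metric space is CAT(0) if and only if it satisfies the four-point condition and has approximate midpoints.
\end{lemma}

A complete space with the bounded packing property is proper, since its balls are totally bounded. An action on a proper space is properly discontinuous exactly when $\{g:d(o,go)\le R\}$ is finite for every $R$.

\subsection*{The geometric boundary and the limit set}
Let $X$ be a proper CAT(0) space. Then $\oX=X\cup X(\infty)$ is compact and metrizable in the cone topology. We use three facts from \cite[Chapter II.8]{BH}. Let $x_n\in X$ converge to $\xi\in X(\infty)$.
\begin{enumerate}
\item[(B1)] If $y_n\in X$ and the distance from $x_n$ to the segment $[o,y_n]$ is bounded, then $y_n\to\xi$. This holds in particular if $d(x_n,y_n)$ is bounded.
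\item[(B2)] For each $z\in X$ we have $d(z,x_n)-d(o,x_n)\to B_\xi(z)$, where $B_\xi$ is the Busemann function of $\xi$ vanishing at $o$.
\item[(B3)] The function $B_\xi$ is $1$-Lipschitz and decreases at unit rate along geodesics ending at $\xi$. The map $g\mapsto B_\xi(go)$ is a homomorphism from the stabilizer of $\xi$ to $\R$.
\end{enumerate}

The \emph{limit set} $\cL(\Gamma)$ is the set of accumulation points of $\Gamma o$ in $X(\infty)$. It is $\Gamma$-invariant. By (B1) it does not change when we move $o$ or pass to a subgroup of finite index.

\subsection*{Visibility spaces}
We use visibility in the following standard form.

\begin{lemma}\label{visible}
Let $K,K'$ be disjoint closed subsets of $\oX$, where $X$ is a proper visibility space. There is $R>0$ such that every geodesic segment, ray or line with one end in $K$ and the other in $K'$ passes within distance $R$ of $o$.
\end{lemma}

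\begin{proof}
Otherwise there are geodesics $c_n$ with ends $x_n\in K$ and $y_n\in K'$ such that $d(o,c_n)\to\infty$. Along a subsequence, $x_n$ and $y_n$ converge to distinct points of $X(\infty)$. Let $p$ lie on a line joining these points. The angle at $p$ is continuous on $(\oX\setminus\{p\})^2$ \cite[II.9.2]{BH}, so for large $n$ a compact subsegment of $c_n$ subtends an angle greater than $\pi/2$ at $p$. In a proper visibility space all such segments meet a fixed ball about $p$ \cite[II.9.32]{BH}. This is a contradiction.
\end{proof}

\section{Minimal actions}\label{minimal}

In this section we prove Theorem \ref{growth}. Throughout, $\Gamma$ is a finitely generated group, and its actions need not be discrete. We first make the action minimal.

\begin{proposition}\label{shrink}
Let $\Gamma$ act on a CAT(0) space $X$ with the bounded packing property, and suppose that $D_1\ge\delta>0$ on $X$. Then there are a proper CAT(0) space $Y$, a minimal action of $\Gamma$ on $Y$ with $D_1\ge\delta$, and an equivariant $1$-Lipschitz map $f:X\to Y$.
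\end{proposition}

\begin{proof}
Let $P$ be the packing function of $X$. Call a $\Gamma$-invariant pseudometric $e\le d$ on $X$ \emph{admissible} if
\begin{enumerate}
\item[(i)] $\max_{s\in S}e(x,sx)\ge\delta$ for every $x$;
\item[(ii)] for $0<a<b$, among any $P(b,a/2)+1$ points there are two whose $e$-distance lies outside the open interval $(a,b)$;
\item[(iii)] $e$ satisfies the four-point condition;
\item[(iv)] $e$ has approximate midpoints.
\end{enumerate}
The metric $d$ is admissible. Each of (i)--(iii) is a family of closed conditions on finitely many distances, so these properties pass to pointwise limits and to completions.

Let $(e_i)$ be a nonempty chain of admissible pseudometrics, ordered pointwise, and let $e=\inf_i e_i$. Since $e$ is the pointwise limit of a decreasing net, it is an invariant pseudometric satisfying (i)--(iii). To check (iv), let $x,x'$ and $\varepsilon$ be given. Choose $i$ with $e_i(x,x')<e(x,x')+\varepsilon$, and then $m$ whose $e_i$-distances to $x$ and $x'$ are less than $\frac12e_i(x,x')+\frac\varepsilon2$. As $e\le e_i$, its $e$-distances to $x$ and $x'$ are less than $\frac12e(x,x')+\varepsilon$. Thus $e$ is admissible.

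By Zorn's lemma there is a minimal admissible pseudometric, which we now call $e$. Let $Y$ be the completion of the metric space associated with $(X,e)$. The action extends to $Y$, and the natural map $f:X\to Y$ is equivariant, is $1$-Lipschitz and has dense image. By density, $d_Y$ satisfies (i)--(iv). Hence $D_1\ge\delta$ on $Y$, and $Y$ is CAT(0) by Lemma \ref{fourpoint}. By (ii) its bounded subsets are totally bounded, so $Y$ is proper.

Let $C\subset Y$ be nonempty, closed, convex and invariant, and let $\pi:Y\to C$ be the projection. Then
\[
e'(x,x')=d_Y\bigl(\pi f(x),\pi f(x')\bigr)
\]
is an invariant pseudometric with $e'\le e$. It satisfies (i)--(iii) because $d_Y$ does and $\pi f$ is equivariant. It satisfies (iv) because $\pi f(X)$ is dense in the geodesic space $C$. Therefore $e'=e$. This says that $\pi$ preserves distances on $f(X)$, and hence on $Y$. In particular $\pi$ is injective. Since $\pi(\pi(y))=\pi(y)$, we get $\pi(y)=y$ for all $y\in Y$, that is, $C=Y$.
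\end{proof}

Next we show that the orbits of a minimal action grow linearly.

\begin{proposition}\label{linear}
Let $\Gamma$ act minimally on a proper CAT(0) space $Y$ with more than one point. Then there are $y\in Y$, $k\ge1$ and $c>0$ such that
\[
D_{n+k}(y)\ge D_n(y)+c\qquad\text{for all }n\ge0.
\]
\end{proposition}

\begin{proof}
Choose $u,v\in Y$ with $r=d(u,v)>0$, and let $B$ be the closed ball of radius $r$ about $u$. For every $p\in Y$, the function $d(p,\cdot)$ takes two values on $B$ which differ by at least $r/2$. Indeed, if $p\in B$, it vanishes at $p$ and is at least $r/2$ at $u$ or at $v$. If $p\notin B$, it drops by $r$ along $[u,p]\cap B$. Cover $B$ by balls of radius $r/8$ with centers $q_1,\dots,q_m$. Then, for every $p$, two of the numbers $d(p,q_i)$ differ by at least $r/4$.

Put $y_1=q_1$, let $y_i$ be the midpoint of $[y_{i-1},q_i]$ for $2\le i\le m$, and set $y=y_m$. By convexity, $d(p,y)\le\sum_i\lambda_i\,d(p,q_i)$, with weights $\lambda_i\ge2^{-m}$ of sum $1$. With $c=2^{-m}r/8$ we therefore have
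\begin{equation}\label{gap}
\max_i d(p,q_i)\ge d(p,y)+2c\qquad\text{for all }p\in Y.
\end{equation}

Let $C_k$ be the convex hull of $S^ky$. The increasing union $\bigcup_kC_k$ is convex and invariant, so it is dense by minimality. Fix $k\ge1$ such that every $q_i$ is within distance $c$ of $C_k$. A closed ball about $p$ that contains $S^ky$ also contains $C_k$, so \eqref{gap} gives
\[
\max_{g\in S^k}d(p,gy)\ge\max_i d(p,q_i)-c\ge d(p,y)+c\qquad\text{for all }p\in Y.
\]
Take $p=hy$, where $h\in S^n$ satisfies $d(y,hy)=D_n(y)$. For $g\in S^k$ we have $d(hy,gy)=d(y,h^{-1}gy)\le D_{n+k}(y)$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
Suppose that $\inf_XD_1>0$, and let $f:X\to Y$ be given by Proposition \ref{shrink}. Since $D_1>0$ on $Y$, this space is not a point. With $y,k,c$ as in Proposition \ref{linear}, we have for all $j\ge1$
\[
jc\le D_{jk}(y)\le D_{jk}(f(o))+2d_Y(y,f(o))\le D_{jk}(o)+2d_Y(y,f(o)).
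\]
Hence $D_n(o)/n$ does not tend to $0$.
\end{proof}

\section{Generating free groups}\label{free}

In this section $X$ is a proper visibility space, and $\Gamma$ is a finitely generated group acting properly discontinuously on $X$. We prove the following.

\begin{proposition}\label{twoormore}
If $|\cL(\Gamma)|=2$, then $\Gamma$ is almost cyclic. If $|\cL(\Gamma)|\ge3$, then $\Gamma$ contains a free subgroup of rank $2$.
\end{proposition}

We begin with groups that fix a point at infinity.

\begin{lemma}\label{fixed}
Suppose that $\Gamma$ fixes $\xi\in X(\infty)$ and has a limit point $\eta\ne\xi$. Then $\Gamma$ is almost cyclic and $\cL(\Gamma)\subset\{\xi,\eta\}$.
\end{lemma}

\begin{proof}
We first show that $\Gamma$ fixes $\eta$. Let $g_no\to\eta$. By Lemma \ref{visible}, the rays $c_n$ from $g_no$ to $\xi$ pass within a fixed distance $R$ of $o$. For $s\in S$ put $s_n=g_nsg_n^{-1}$. Since $s_n$ fixes $\xi$, the convex function $t\mapsto d(c_n(t),s_nc_n(t))$ is bounded, and hence nonincreasing. Its initial value is $d(o,so)$, so
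\[
d(o,s_no)\le d(o,so)+2R.
\]
By proper discontinuity we may pass to a subsequence along which, for each $s\in S$, the element $s_n=s'$ is independent of $n$. It moves every point $g_no$ by $d(o,so)$, so it fixes $\eta$ by (B1). The elements $s'$ form a conjugate of $S$ and so generate $\Gamma$. Thus $\Gamma$ fixes $\eta$.

Now let $c$ be a line from $\eta$ to $\xi$, and take the base point $o$ on $c$. For each $g\in\Gamma$ the line $gc$ also joins $\eta$ to $\xi$. By Lemma \ref{visible} it contains a point $p$ with $d(o,p)\le R'$, where $R'$ is independent of $g$. Hence $d(g^{-1}o,c)\le R'$ for all $g$, which gives $\cL(\Gamma)\subset\{\xi,\eta\}$. Since $p$ and $go$ both lie on $gc$, (B3) gives
\[
d(o,go)\le R'+|B_\xi(go)-B_\xi(p)|\le|B_\xi(go)|+2R'.
\]
By proper discontinuity, the homomorphism $g\mapsto B_\xi(go)$ therefore has finite kernel and discrete image in $\R$. So $\Gamma$ is almost cyclic.
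\end{proof}

For the remaining groups we use the usual convergence property.

\begin{lemma}\label{converge}
Suppose that $g_no\to\eta^+$ and $g_n^{-1}o\to\eta^-$, where $g_n\in\Gamma$ and $\eta^\pm\in X(\infty)$. Let $U^\pm$ be open neighborhoods of $\eta^\pm$ in $\oX$. Then $g_n(X\setminus U^-)\subset U^+$ for all large $n$. In particular, $g_nx_n\to\eta^+$ whenever $x_n\in X$ converges to a point other than $\eta^-$.
\end{lemma}

\begin{proof}
Let $x_n$ be any sequence in $X\setminus U^-$. It is enough to show that $g_nx_n\to\eta^+$. We may assume that $g_n^{-1}o\in U^-$ for all $n$. Lemma \ref{visible}, applied to $\{\eta^-\}\cup\{g_n^{-1}o:n\ge1\}$ and $\oX\setminus U^-$, bounds the distance from $o$ to $[g_n^{-1}o,x_n]$. This is also the distance from $g_no$ to $[o,g_nx_n]$, so (B1) applies.
\end{proof}

\begin{lemma}\label{dual}
Suppose that $\Gamma$ fixes no point of $X(\infty)$. Then for any $\eta^+,\eta^-\in\cL(\Gamma)$ there are $\varphi_n\in\Gamma$ with $\varphi_no\to\eta^+$ and $\varphi_n^{-1}o\to\eta^-$.
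\end{lemma}

\begin{proof}
Choose $g_no\to\eta^+$ and $h_no\to\eta^-$. Along a subsequence, $g_n^{-1}o\to\alpha$ and $h_n^{-1}o\to\beta$ with $\alpha,\beta\in X(\infty)$. Replacing $h_n$ by $h_n\gamma^{-1}$, for a fixed $\gamma\in\Gamma$, leaves $\eta^-$ unchanged and replaces $\beta$ by $\gamma\beta$. So we may assume that $\alpha\ne\beta$. Lemma \ref{converge} then gives $g_nh_n^{-1}o\to\eta^+$ and $h_ng_n^{-1}o\to\eta^-$. Take $\varphi_n=g_nh_n^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{twoormore}]
Let $|\cL(\Gamma)|\ge2$. Suppose first that a subgroup of finite index fixes a point of $X(\infty)$; this is the case whenever $\cL(\Gamma)$ is finite. The subgroup is finitely generated and has the same limit set as $\Gamma$. Applying Lemma \ref{fixed} to it, we see that $\Gamma$ is almost cyclic and $|\cL(\Gamma)|=2$.

Otherwise $\cL(\Gamma)$ is infinite and $\Gamma$ fixes no point of $X(\infty)$. Choose four distinct limit points $\eta_1^\pm,\eta_2^\pm$, with pairwise disjoint open neighborhoods $U_1^\pm,U_2^\pm$ not containing $o$. By Lemmas \ref{dual} and \ref{converge} there are $\psi_1,\psi_2\in\Gamma$ with
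\[
\psi_i(X\setminus U_i^-)\subset U_i^+,\qquad\text{or equivalently}\qquad\psi_i^{-1}(X\setminus U_i^+)\subset U_i^-.
\]
By induction on the length, a nonempty reduced word in $\psi_1,\psi_2$ with leftmost letter $\psi_i^{\pm1}$ sends $o$ into $U_i^\pm$. Such a word is therefore not the identity, and $\langle\psi_1,\psi_2\rangle$ is free of rank $2$.
\end{proof}

\section{Almost nilpotency}\label{nilp}

It remains to consider groups with a single limit point. Visibility plays no role here.

\begin{theorem}\label{onepoint}
Let a finitely generated group $\Gamma$ act properly discontinuously on a CAT(0) space $X$ with the bounded packing property. If $|\cL(\Gamma)|=1$, then $\Gamma$ is almost nilpotent.
\end{theorem}

We need the generalized Margulis lemma.

\begin{theorem}[{\cite[Corollary 11.17]{BGT}}]\label{margulis}
For each $P\ge1$ there is $\varepsilon(P)>0$ with the following property. Let $X$ be a metric space in which each ball of radius $4$ is covered by $P$ balls of radius $1$. Let $\Gamma$ act on $X$ by isometries so that $\{g:d(x,gx)\le R\}$ is finite for all $x$ and $R$. Then, for each $x\in X$, the elements $g$ with $d(x,gx)<\varepsilon(P)$ generate an almost nilpotent group.
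\end{theorem}

The action need not be faithful. Indeed, its kernel is finite, so the centralizer of the kernel has finite index, and a central extension of an almost nilpotent group is almost nilpotent.

The next lemma verifies the hypothesis of Theorem \ref{growth}.

\begin{lemma}\label{sublinear}
Let $X,\Gamma$ be as in Theorem \ref{onepoint}, with $\cL(\Gamma)=\{\xi\}$. Then $D_n(o)/n\to0$.
\end{lemma}

\begin{proof}
Write $|g|=d(o,go)$, and write $g\to\infty$ when $g$ leaves every finite subset of $\Gamma$. By proper discontinuity and the compactness of $\oX$, we have $go\to\xi$ as $g\to\infty$. So, by (B2), for each $h\in\Gamma$,
\begin{equation}\label{increment}
|hg|-|g|=d(h^{-1}o,go)-d(o,go)\longrightarrow\chi(h):=B_\xi(h^{-1}o)\qquad\text{as }g\to\infty.
\end{equation}
The group fixes its only limit point, so $\chi$ is a homomorphism by (B3). If $\chi(h)<0$, then $h$ has infinite order, and \eqref{increment} gives $|h^{n+1}|-|h^n|\to\chi(h)$. This is impossible because $|h^n|\ge0$. Hence $\chi=0$.

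Let $\varepsilon>0$. By \eqref{increment}, $|sg|\le|g|+\varepsilon$ for all $s\in S$ and all but finitely many $g$. So there is $C\ge0$ with $|sg|\le\max\{C,|g|+\varepsilon\}$ for all $s\in S$ and $g\in\Gamma$. By induction, $D_n(o)\le C+n\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onepoint}]
By Lemma \ref{sublinear} and Theorem \ref{growth}, there is $x\in X$ with $D_1(x)<\varepsilon(P(4,1))$. Since $S$ generates $\Gamma$, Theorem \ref{margulis} shows that $\Gamma$ is almost nilpotent.
\end{proof}

We can now prove the remaining results of the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
If $\cL(\Gamma)$ is empty, then the orbits are bounded and $\Gamma$ is finite. If $|\cL(\Gamma)|$ is $1$ or $2$, then $\Gamma$ is almost nilpotent by Theorem \ref{onepoint} or Proposition \ref{twoormore}, respectively. If $|\cL(\Gamma)|\ge3$, then $\Gamma$ contains a free subgroup of rank $2$ by Proposition \ref{twoormore}. An almost nilpotent group has no such subgroup. So exactly one of (1) and (2) holds, and (2) is equivalent to $|\cL(\Gamma)|\le2$.
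\end{proof}

\begin{proof}[Proof of Corollary \ref{torsion}]
A torsion group has no free subgroup of rank $2$, so $\Gamma$ has a nilpotent subgroup of finite index. This subgroup is finitely generated, nilpotent and torsion, hence finite. Thus $\Gamma$ is finite, and it fixes the circumcenter of an orbit \cite[II.2.8]{BH}.
\end{proof}

\end{document}
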